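\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pp}{{}^\perp}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{A short proof of the strong magnetic field limit for the two-dimensional Vlasov-Poisson-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Bostan and Vu on the guiding center limit of the planar Vlasov-Poisson-Fokker-Planck system in a non-uniform magnetic field. We give a short proof, based on one energy identity, which needs only first derivatives of the limit solution. It applies when the logarithm of the initial concentration is Lipschitz. This is less than the original argument uses, but it is not among the hypotheses of the original statement. We show that without it one conclusion of that statement is false, and that all the others remain true.
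\end{abstract}

\paragraph{Keywords:} Vlasov-Poisson-Fokker-Planck system, Guiding center limit, Relative entropy.

\paragraph{AMS classification:} 35Q83, 35Q84, 82D10

\section{Introduction}

Particles of mass $m$ and charge $q$ move in the plane, in a fixed background $D(x)$ and in a normal magnetic field of strength $B(x)/\eps$. We write $\omega=qB/m$, $\kappa=q^2/(m\epsilon_0)$, $\pp v=(v_2,-v_1)$, $K(x)=x/(2\pi|x|^2)$, and we work with the acceleration $F=qE/m$ in place of the electric field $E$. On the time scale $1/\eps$, the particle density solves
\begin{gather}
\eps\partial_tf^\eps+v\cdot\nabla_xf^\eps+\Big(F^\eps+\frac{\omega}{\eps}\pp v\Big)\cdot\nabla_vf^\eps=\frac1\tau\Div_v(\sigma\nabla_vf^\eps+vf^\eps),\label{VFP}\\
F^\eps=\kappa K*(n^\eps-D),\qquad n^\eps=\int f^\eps\,\mathrm dv,\qquad f^\eps(0)=f^\eps_{\rm in},\label{Poi}
\end{gather}
with $\sigma,\tau>0$. As $\eps\searrow0$, one expects $f^\eps\to nM$, where $M(v)=(2\pi\sigma)^{-1}e^{-|v|^2/2\sigma}$ and
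\begin{equation}\label{Lim}
\partial_tn+\Div(nU)=0,\quad U=\frac{\pp F}{\omega}+\sigma\pp\nabla\omega^{-1},\quad F=\kappa K*(n-D),\quad n(0)=n_{\rm in}.
\end{equation}

For uniform fields without collisions, this limit goes back to Golse and Saint-Raymond \cite{GSR,SR}; see also Miot \cite{Miot}. Herda and Rodrigues \cite{HR} justified a collisional limit with a given electric field. The system \eqref{VFP}, \eqref{Poi} was treated by Bostan and Vu \cite{BV} with the relative entropy and modulated energy method of Yau \cite{Yau} and Brenier \cite{Bre}, and Vu \cite{Vu} went on to the Maxwell coupling. Choi and Jung \cite{CJ} developed a relative entropy framework for Riesz interactions, which includes the limit of a strong uniform magnetic field.

We keep the setting of \cite{BV}. Let $T>0$, $B\in C^3_b(\R^2)$ with $\inf B>0$, and $D\in W^{1,1}\cap W^{2,\infty}$ with $|x|D\in L^1$ and $N:=\int D>0$. The initial data satisfy
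\begin{enumerate}
\item[H1)] $f^\eps_{\rm in}\ge0$, $f^\eps_{\rm in}\in L^\infty$, $(1+|x|+|v|^2+|\ln f^\eps_{\rm in}|)f^\eps_{\rm in}\in L^1$,
\item[H2)] $(1+|v|^2)^{\gamma/2}f^\eps_{\rm in}\in L^\infty$ for some $\gamma>2$,
\item[H3)] $\iint f^\eps_{\rm in}=N$,
\item[H4)] $n_{\rm in}\ge0$, $|x|n_{\rm in}\in L^1$, $n_{\rm in}\in W^{1,1}\cap W^{1,\infty}$,
\item[H5)] $\int n_{\rm in}=N$.
\end{enumerate}
The theorem of \cite{BV} concerns weak solutions $f^\eps\ge0$ such that, with bounds depending on $\eps$,
\begin{equation}\label{ClassF}
\begin{gathered}
(1+|v|^2)^{\gamma/2}f^\eps\in L^\infty,\qquad (1+|x|+|v|^2+|\ln f^\eps|)f^\eps\in L^\infty(0,T;L^1),\\
\nabla_vf^\eps\in L^2,\qquad F^\eps\in L^\infty(0,T;L^2\cap L^\infty),
\end{gathered}
\end{equation}
and a solution $n\geq0$ of \eqref{Lim}, of mass $N$, such that
\begin{equation}\label{ClassN}
n,F\in W^{1,\infty}((0,T)\times\R^2),\qquad |x|n\in L^\infty(0,T;L^1),\qquad F\in L^\infty(0,T;L^2).
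\end{equation}
Such solutions are constructed in \cite[Theorem 2.1, Proposition 5.1]{BV}. Our proofs apply to any solutions with these properties and use no result of \cite{BV}.

Let $h(s)=s\ln s-s+1$ and $H(g|g_0)=\int g_0h(g/g_0)$, with the value $+\infty$ unless $g=0$ a.e.\ on $\{g_0=0\}$. The modulated energy of \cite{BV}, its kinetic version and the dissipation are
\begin{gather*}
\mathcal E[n^\eps|n]=\sigma H(n^\eps|n)+\frac1{2\kappa}\|F^\eps-F\|_2^2,\qquad
\cH^\eps=\sigma H(f^\eps|n^\eps M)+\mathcal E[n^\eps|n],\\
\cD^\eps=\iint\frac{|\sigma\nabla_vf^\eps+vf^\eps|^2}{f^\eps}\,\mathrm dv\,\mathrm dx .
\end{gather*}
We shall also refer to the hypothesis
\begin{enumerate}
\item[H6)] $n_{\rm in}>0$ and $\ln n_{\rm in}$ is Lipschitz.
\end{enumerate}

\begin{thm}\label{Main}
Assume H1--H5 and $\lim_{\eps\searrow0}\cH^\eps(0)=0$.
\begin{enumerate}
\item[(i)] If H6 holds, there is a constant $C$ such that, for all small $\eps$,
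\[
\sup_{[0,T]}\cH^\eps+\frac1\eps\int_0^T\cD^\eps\,\mathrm dt\le C\big(\cH^\eps(0)+\sqrt\eps\big).
\]
In particular $\sup_{[0,T]}\mathcal E[n^\eps|n]\to0$, and the convergences \eqref{Conv} hold.
\item[(ii)] With or without H6, as $\eps\searrow0$,
\begin{equation}\label{Conv}
\sup_{[0,T]}\Big(H(f^\eps|n^\eps M)+\|f^\eps-nM\|_1+\|F^\eps-F\|_2\Big)\to0,\qquad\frac1\eps\int_0^T\cD^\eps\,\mathrm dt\to0 .
\end{equation}
\item[(iii)] There are smooth positive data, with $\cH^\eps(0)=0$, for which $H(n^\eps(t)|n(t))=+\infty$ for all $\eps>0$ and $t\in(0,T]$.
\end{enumerate}
\end{thm}

\begin{remark}\rm
Theorem 1.1 of \cite{BV} asserts \eqref{Conv} and $\sup_{[0,T]}H(n^\eps|n)\to0$ under H1--H5 and a uniform bound on the initial energies, which we do not need. By (iii), the second assertion is false as stated. It is the only conclusion for which we add a hypothesis, and we do not claim that H6 is the weakest possible one. The proof in \cite{BV} relies on Lemmas 5.7 and 5.8 there, which assume $\ln n_{\rm in}\in W^{2,\infty}$. No integrable $n_{\rm in}$ satisfies this. If it is read as a bound on the first and second derivatives only, it implies H6. Thus part (i) alone contains what that argument proves, and part (ii) concerns data which it does not reach.
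\end{remark}

The proof of (i) uses the functional of \cite{BV}, but we differentiate it once, at the kinetic level, relative to an arbitrary profile $e^\phi M$. Then we take for $\phi$ a mollification of $\ln n$. This is possible because the large derivative of the mollified drift only multiplies the \emph{square} of the modulated energy (Lemma \ref{Comm}). We need no second order regularity theory for \eqref{Lim}, no conservation of its free energy, and no separate kinetic energy estimate.

Several ingredients are borrowed. The corrector $\eps\int j\cdot V$ below appears as a boundary term in \cite{BV}, and is the linear part of the shift of the Maxwellian used in \cite{BCGM,CJ}. The symmetrization of $K$ comes from Delort and Schochet \cite{Del,Sch}. Mollifying a rough limit is a familiar device, see \cite{Ros}; for another kinetic limit towards rough solutions see \cite{BIR}. In part (ii) we use the guiding center variable, as in \cite{Miot}, and Yudovich's energy argument \cite{Yud}. We have not found Lemma \ref{Comm} or Proposition \ref{Max} in the literature.

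Section \ref{SecBal} derives the energy identity, and Section \ref{SecLip} proves (i). Together with the routine chain rule of Appendix A, they form the whole short proof. Sections \ref{SecGen} and \ref{SecCex} prove (ii) and (iii).

\section{Balance of the modulated energy}\label{SecBal}

We take $\eps\le1$, drop the superscript from $f^\eps,\cH^\eps,\cD^\eps$, and set
\[
j=\int vf\,\mathrm dv,\qquad w=F^\eps-F,\qquad \cK=\iint(1+|v|^2)f .
\]
The constants $c,C>0$ do not depend on $\eps$ or $t$, except in Section \ref{SecCex}. Identities for time derivatives are meant in integrated form. Equation \eqref{VFP} reads $\partial_tf=\cL^*f$, where
\[
\cL=\mathcal T+\frac1{\eps\tau}(\sigma\Delta_v-v\cdot\nabla_v),\qquad
\mathcal T=\frac v\eps\cdot\nabla_x+\Big(\frac{F^\eps}\eps+\frac\omega{\eps^2}\pp v\Big)\cdot\nabla_v .
\]
By Appendix A, $f$ is continuous in time with values in $L^1_{\rm loc}$, and
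\begin{equation}\label{Test}
\ddt\iint f\psi=\iint f(\partial_t+\cL)\psi
\end{equation}
for locally Lipschitz $\psi$, of class $C^2$ in $v$, such that $\psi$, $\nabla_v\psi$ and $(\partial_t+\cL)\psi$ are $O(1+|x|+|v|^2)$. In particular $\iint f=N$ and $\eps\partial_tn^\eps+\Div j=0$.

The scalar inequalities $(\sqrt s-1)^2\le h(s)$ and $sa\le h(s)+e^a-1$ give, for densities $g,g_0$ of mass $N$,
\begin{gather}
\frac1{4N}\|g-g_0\|_1^2\le\|\sqrt g-\sqrt{g_0}\|_2^2\le H(g|g_0),\label{CK}\\
\int ga\le H(g|g_0)+\int g_0(e^a-1).\label{Young}
\end{gather}
For any $\rho(x)\geq0$ of mass $N$ we have
\begin{equation}\label{Split}
H(f|\rho M)=H(f|n^\eps M)+H(n^\eps|\rho),\qquad \cK\le C\big(1+H(f|\rho M)\big),
\end{equation}
where the inequality is \eqref{Young} with $a=|v|^2/4\sigma$. In particular $\cH=\sigma H(f|nM)+\|w\|_2^2/2\kappa$.

\begin{lemma}\label{Bal}
Let $\phi(t,x)$ be a Lipschitz function and $V(t,x)$ a bounded Lipschitz vector field. Then
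\begin{align}
\ddt\iint\Big(\sigma\ln f+\frac{|v|^2}2\Big)f&=-\frac{\cD}{\eps\tau}+\frac1\eps\int j\cdot F^\eps,\label{B1}\\
\ddt\frac{\|w\|_2^2}{2\kappa}&=-\frac1\eps\int j\cdot w+\int nU\cdot w,\label{B2}\\
\ddt\int(\sigma n^\eps\phi+\eps j\cdot V)&=\frac1\eps\int j\cdot(\sigma\nabla\phi-\omega\pp V)+\int n^\eps(\sigma\partial_t\phi+\sigma\Div V+F^\eps\cdot V)+\cR,\label{B3}
\end{align}
where, the norm of $V$ being taken in $(t,x)$,
\begin{equation}\label{Rem}
|\cR|\le C\|V\|_{W^{1,\infty}}\sqrt{\cD\cK}\le\frac{\cD}{2\eps\tau}+C\eps\|V\|^2_{W^{1,\infty}}\cK .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Chain} to $f$, with $\beta(s)=s\ln(s+\delta)$ on the bounded range of $f$. As $\delta\searrow0$, we have $s\beta'-\beta\nearrow s$ and $\beta''\nearrow1/s$, while $|\beta|\le s|\ln s|+Cs$. Hence
\[
\ddt\iint f\ln f=\frac1{\eps\tau}\iint\Big(2f-\sigma\frac{|\nabla_vf|^2}f\Big).
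\]
Multiply by $\sigma$ and add \eqref{Test} with $\psi=|v|^2/2$. Since $\iint v\cdot\nabla_vf=-2N$, this gives \eqref{B1}.

By \eqref{ClassF}, $n^\eps$ is bounded. So $|j|^2\le n^\eps\int|v|^2f\,\mathrm dv$ shows that $j\in L^\infty(0,T;L^2)$. The field $w$ is curl free, and $\partial_t\Div w=-\kappa\Div(j/\eps-nU)$. Therefore $\partial_tw=-\kappa\mathbb P(j/\eps-nU)$, where $\mathbb P$ is the orthogonal projection of $L^2$ onto curl free fields. This gives \eqref{B2}.

Finally, take $\psi=\sigma\phi+\eps v\cdot V$ in \eqref{Test}. We have
\[
(\partial_t+\cL)\psi=\frac v\eps\cdot(\sigma\nabla\phi-\omega\pp V)+\sigma\partial_t\phi+F^\eps\cdot V+v\cdot Z,\qquad Z=(v\cdot\nabla)V+\eps\partial_tV-\frac V\tau .
\]
As $\Div_vZ=\Div V$, an integration by parts yields \eqref{B3} with $\cR=\iint(\sigma\nabla_vf+vf)\cdot Z$. The bound \eqref{Rem} is the Cauchy-Schwarz inequality.
\end{proof}

For a Lipschitz function $\phi(t,x)$ with Lipschitz gradient $\nabla\phi$, we define
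\begin{gather*}
V=\frac{\pp(F-\sigma\nabla\phi)}\omega,\qquad r_\phi=\partial_t\phi+U\cdot\nabla\phi+\Div U,\\
\cH_\phi=\sigma\iint f\ln\frac f{e^\phi M}-\sigma\int n\ln\frac n{e^\phi}+\frac{\|w\|_2^2}{2\kappa}.
\end{gather*}
Note that $U$ and $\Div U=\pp F\cdot\nabla\omega^{-1}$ are bounded and Lipschitz, by \eqref{ClassN}.

\begin{pro}\label{Key}
With these notations,
\begin{equation}\label{Id}
\ddt\Big(\cH_\phi-\eps\int j\cdot V\Big)+\frac{\cD}{\eps\tau}=-\int(n^\eps-n)(\sigma r_\phi+V\cdot w)+\int n(U-V)\cdot w-\cR .
\end{equation}
\end{pro}

\begin{proof}
Form \eqref{B1}$+$\eqref{B2}$-$\eqref{B3}. Since $\sigma\nabla\phi-\omega\pp V=F$, the three terms in $j/\eps$ cancel. Moreover
\[
\Div V=\Div U+\sigma\nabla\phi\cdot\pp\nabla\omega^{-1},\qquad F\cdot V=\sigma\nabla\phi\cdot\frac{\pp F}\omega ,
\]
so that $\sigma\partial_t\phi+\sigma\Div V+F^\eps\cdot V=\sigma r_\phi+V\cdot w$. The flow of $U$ carries $n_{\rm in}\,\mathrm dx$ to $n(t)\,\mathrm dx$. Along it, where $n>0$, the derivative of $\ln n-\phi$ is $-r_\phi$. Thus
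\begin{equation}\label{LimEnt}
\ddt\int n\ln\frac n{e^\phi}=-\int nr_\phi .
\end{equation}
Subtracting $\sigma$ times this equality gives \eqref{Id}.
\end{proof}

\section{Convergence for log-Lipschitz concentrations}\label{SecLip}

Only one term of \eqref{Id} requires an argument.

\begin{lemma}\label{Comm}
For any bounded Lipschitz field $V$,
\[
\Big|\int(n^\eps-n)V\cdot w\Big|\le C\|V\|_\infty\cH+C\|\nabla V\|_\infty\cH^2 .
\]
\end{lemma}

\begin{proof}
Write $n^\eps-n=\mu_1+\mu_2$ with $\mu_2=(n^\eps-4n)_+$, and let $d=|\sqrt{n^\eps}-\sqrt n|$. Considering separately $n^\eps\le4n$ and $n^\eps>4n$, we find
\[
|\mu_1|\le3n,\qquad|\mu_1|\le3\sqrt n\,d,\qquad0\le\mu_2\le4d^2 .
\]
The first bound gives $\|K*\mu_1\|_\infty\le C$, because $n\in L^1\cap L^\infty$. By \eqref{CK}, the other two give $\|\mu_1\|_2^2+\|\mu_2\|_1\le C\cH$. Since $w=\kappa K*(\mu_1+\mu_2)$ and $K$ is odd, the integral equals
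\[
\int\mu_1V\cdot w+\kappa\int\mu_2V\cdot K*\mu_1+\frac\kappa2\iint\big(V(x)-V(x')\big)\cdot K(x-x')\,\mu_2(x)\mu_2(x')\,\mathrm dx\,\mathrm dx' .
\]
The first two terms are at most $C\|V\|_\infty\cH$, and the last is at most $C\|\nabla V\|_\infty\|\mu_2\|_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (i)]
The field $\omega U=\pp(F-\sigma\nabla\ln|\omega|)$ is divergence free, so $n/\omega$ is constant along the flow of $U$. This flow and its inverse are Lipschitz in $(t,x)$. Hence, by H6, $\ln n$ is Lipschitz in $(t,x)$. In particular $\cH$ is bounded on $[0,T]$ for each $\eps$, by \eqref{ClassF}.

Let $\delta^2=\cH(0)+\sqrt\eps$, with $\eps$ so small that $\delta\le1$. Let $\eta_\delta$ be a standard mollifier in $x$ at scale $\delta$, and take $\phi=\eta_\delta*\ln n$. With constants independent of $\delta$,
\[
|\phi-\ln n|\le C\delta,\qquad|V|\le C,\qquad|\nabla_{t,x}V|\le C/\delta,\qquad|r_\phi|\le C\delta .
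\]
To see the last bound, use $\partial_t\ln n=-U\cdot\nabla\ln n-\Div U$ to write
\[
r_\phi(x)=\int\eta_\delta(x-x')\Big[\big(U(x)-U(x')\big)\cdot\nabla\ln n(x')+\Div U(x)-\Div U(x')\Big]\mathrm dx' .
\]

We now estimate the terms of \eqref{Id}, using $\eps\le\delta^4$, $\|n^\eps-n\|_1\le C\sqrt\cH$ and $\cK\le C(1+\cH)$. On the left, for small $\eps$,
\[
\Big|\cH_\phi-\eps\int j\cdot V-\cH\Big|=\Big|\sigma\int(n^\eps-n)(\ln n-\phi)-\eps\int j\cdot V\Big|\le\frac\cH2+C\delta^2 .
\]
On the right, $e^\phi(U-V)=\sigma\pp\nabla(e^\phi/\omega)$ is orthogonal in $L^2$ to the curl free field $w$, and $|n-e^\phi|\le C\delta n$. Therefore
\[
\Big|\int n(U-V)\cdot w\Big|+\Big|\int(n^\eps-n)r_\phi\Big|\le C\delta\sqrt\cH\le C(\delta^2+\cH).
\]
By \eqref{Rem}, $|\cR|\le\cD/(2\eps\tau)+C\delta^2(1+\cH)$. Lemma \ref{Comm} bounds the remaining term by $C(\cH+\cH^2/\delta)$. Integrating \eqref{Id}, we obtain a constant $C_0$ such that
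\[
\cH(t)+\frac1\eps\int_0^t\cD\le Y(t):=C_0\Big(\delta^2+\int_0^t\Big(\cH+\frac{\cH^2}\delta\Big)\Big).
\]
As long as $Y\le\delta$, we have $Y'\le2C_0Y$, hence $Y\le C_0e^{2C_0T}\delta^2$. For small $\eps$ this bound is less than $\delta$, so by continuity it holds on all of $[0,T]$. This is the announced estimate, and \eqref{Conv} follows from \eqref{CK}.
\end{proof}

\section{Convergence for general concentrations}\label{SecGen}

We now drop H6, so that $\ln n$ is no longer available. We apply \eqref{Id} with the fixed profile $\phi=\ln\rho$, where $\rho$ is the multiple of $\langle x\rangle^{-3}$ of mass $N$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Then $V$, $\nabla_{t,x}V$ and $r_\phi$ are bounded, and
\[
\cH_\phi=\sigma H(f|\rho M)-\sigma H(n|\rho)+\|w\|_2^2/2\kappa .
\]
By \eqref{LimEnt}, $H(n(t)|\rho)$ is continuous in $t$. Below, $o(1)$ tends to zero with $\eps$, uniformly on $[0,T]$. We shall use that, for a curl free field $u\in L^2$ with $\Div u\in L^2$ and a bounded Lipschitz field $b$,
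\begin{equation}\label{Stress}
\int(\Div u)\,u\cdot b=-\int\Big(u\otimes u-\frac{|u|^2}2I_2\Big):\nabla b .
\end{equation}

\paragraph{Step 1: Uniform estimates.}
Let $\ell=\ln(n_{\rm in}/\rho)$ on $\{n_{\rm in}>0\}$. Then $\cH_\phi(0)=\cH(0)+\sigma\int(n^\eps_{\rm in}-n_{\rm in})\ell$. For $0<\lambda\le1/3$ we have $e^{\lambda\ell}\le C\langle x\rangle$, and \eqref{Young} gives
\[
\limsup_{\eps\searrow0}\int n^\eps_{\rm in}\ell\le\int n_{\rm in}\frac{e^{\lambda\ell}-1}\lambda<\infty .
\]
The right side decreases to $\int n_{\rm in}\ell$ as $\lambda\searrow0$. Thus $\cH_\phi(0)\le o(1)$, and $\cK(0)\le C$ by \eqref{Split}. From \eqref{Id}, \eqref{Rem} and \eqref{Stress} with $u=w$, we get
\begin{equation}\label{Gen}
\cH_\phi(t)+\frac1{2\eps\tau}\int_0^t\cD\le o(1)+C\eps\Big(\cK(t)+\int_0^t\cK\Big)+C\int_0^t\|w\|_2^2+I(t),
\end{equation}
where
\[
I(t)=\int_0^t\!\!\int\big[n(U-V)\cdot w-\sigma(n^\eps-n)r_\phi\big]\le C\int_0^t(1+\|w\|_2^2).
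\]
By \eqref{Split} and Gronwall's lemma, for small $\eps$,
\begin{equation}\label{Unif}
H(n^\eps|\rho)+\cK+\|F^\eps\|_2\le C,\qquad\int_0^T\cD\le C\eps .
\end{equation}
We apply \eqref{Young} to $n^\eps$ and $\rho$, with $a(x')$ equal in turn to $\ln^+n^\eps$, $\frac12\ln\langle x'\rangle$ and $\ln(1+|x-x'|^{-1})$. This gives, uniformly in $x$,
\begin{equation}\label{LlogL}
\int n^\eps(x')\Big(\ln^+n^\eps(x')+\ln\langle x'\rangle+\ln\big(1+|x-x'|^{-1}\big)\Big)\mathrm dx'\le C .
\end{equation}
Since $n^\eps-D$ has zero integral, we have $F^\eps=-\nabla\Psi$ with
\[
\Psi(x)=-\frac\kappa{2\pi}\int\ln\frac{|x-x'|}{\langle x\rangle}\,(n^\eps-D)(x')\,\mathrm dx' .
\]
The logarithm is bounded in modulus by $\ln(1+|x-x'|^{-1})+\ln(2\langle x'\rangle)$, so $\|\Psi\|_\infty\le C$. Next, for $z\in\R^2$ and $\lambda\ge2$,
\begin{equation}\label{Transl}
\|F^\eps(\cdot+z)-F^\eps\|_2^2=\kappa\int(n^\eps-D)\big[2\Psi-\Psi(\cdot+z)-\Psi(\cdot-z)\big]\le\frac C{\ln\lambda}+C\sqrt\lambda\,|z| .
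\end{equation}
Indeed, the bracket is $O(1)$ in $L^\infty$ and $O(|z|)$ in $L^2$, and we split $n^\eps$ at height $\lambda$. So translations of $F^\eps$ are continuous in $L^2$, uniformly in $\eps$ and $t$.

\paragraph{Step 2: An asymptotic maximum principle.}

\begin{pro}\label{Max}
There is a constant $C_1$ such that $\int(n^\eps-C_1)_+\,\mathrm dx=o(1)$.
\end{pro}

\begin{proof}
We compare $f$ with a barrier built on the guiding center $y=x+\eps\pp v/\omega(x)$. Let
\[
\Lambda=\frac\Psi\sigma+\ln|\omega|,\qquad G=A\,M(v)\exp\Big(\Lambda(t,y)-\frac{\Psi(t,x)}\sigma\Big).
\]
As $\Psi$ is bounded, we can fix the constant $A$ so that $\|n_{\rm in}\|_\infty M\le G\le CM$. For fixed $\eps$, $\nabla\Psi$ is bounded, and $\nabla^2\Psi$ and
\[
\partial_t\Psi=\frac\kappa\eps\int K(\cdot-x')\cdot j(x')\,\mathrm dx'
\]
belong to $L^2_{\rm loc}$. Moreover $(x,v)\mapsto(x,y)$ is a diffeomorphism, so we may differentiate $G$ by the chain rule. Below, $\omega$ and $a:=\nabla\omega^{-1}$ are evaluated at $x$. We have
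\begin{gather*}
\mathcal T(Me^{-\Psi/\sigma})=0,\qquad\mathcal Ty=\frac{\pp F^\eps}\omega+(v\cdot a)\pp v,\qquad\frac{\pp F^\eps}\omega+\sigma\pp a=-\frac\sigma\omega\pp\nabla\Lambda(x),\\
\sigma\nabla_vG+vG=-\frac{\sigma\eps}\omega\,G\,\pp\nabla\Lambda(y).
\end{gather*}
The last equality gives
\[
\Div_v\big(\sigma(v\cdot a)G\,\pp\nabla\Lambda(y)\big)=G\,\nabla\Lambda(y)\cdot\big((v\cdot a)\pp v-\sigma\pp a\big)-GS_3,
\]
with $S_3$ as below. Together, these identities yield
\[
\Sigma:=\partial_tG-\cL^*G=\Div_v(GW)+G(S_1+S_2+S_3),
\]
where
\begin{align*}
W&=\sigma\Big(v\cdot a+\frac1{\tau\omega}\Big)\pp\nabla\Lambda(y),&
S_1&=\frac{\partial_t\Psi(y)-\partial_t\Psi(x)}\sigma,\\
S_2&=-\frac\sigma\omega\big(\nabla\Lambda(y)-\nabla\Lambda(x)\big)\cdot\pp\nabla\Lambda(x),&
S_3&=\frac{\sigma\eps}\omega(v\cdot a)\big(\Delta\Lambda+|\nabla\Lambda|^2\big)(y).
\end{align*}

We estimate these terms on $\cA=\{f>G\}$, at a fixed time. Let $\mathrm d\nu=(1+|v|^2)M\,\mathrm dv\,\mathrm dx$, so that $\nu(\cA)\le C\cK\le C$. Under the change of variable $z=y-x$, uniformly in $x$,
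\[
(1+|v|^2)M\,\mathrm dv\le k_\eps(z)\,\mathrm dz,\qquad k_\eps(z)=C\eps^{-2}e^{-c|z|^2/\eps^2}.
\]
Hence, for any function $g$ on $\R^2$,
\[
\int|g(y)|^p\,\mathrm d\nu\le C\|g\|_p^p,\qquad\int|g(y)-g(x)|^p\,\mathrm d\nu\le\int k_\eps(z)\|g(\cdot+z)-g\|_p^p\,\mathrm dz .
\]
It follows that $\nabla\Lambda(x)$ and $\nabla\Lambda(y)$ are bounded in $L^2(\cA,\nu)$, and $\Delta\Lambda(y)$ is bounded in $L^1(\cA,\nu)$. Thus $\int_\cA G|S_3|\le C\eps$. By \eqref{Transl} and $|\nabla\ln|\omega|(y)-\nabla\ln|\omega|(x)|\le C\eps|v|$, we also have $\int_\cA G|S_2|=o(1)$. By scaling, $\|K(\cdot+z)-K\|_{8/7}=C|z|^{3/4}$, and $\|j\|_1\le\sqrt{N\cD}$. Therefore
\[
\int_\cA G|S_1|\le C\|S_1\|_{L^{8/7}(\nu)}\le C\eps^{-1/4}\sqrt\cD .
\]
By \eqref{Unif}, we conclude that $\int_0^T\!\int_\cA G(|S_1|+|S_2|+|S_3|)\to0$. The same bounds show that $\Div_v(GW)$ is integrable over $\cA$.

Fix a smooth convex $\beta$ with $\beta(s)=0$ for $s\le0$ and $\beta'(s)=1$ for $s\ge1$. For $\lambda\in[1,2]$, apply Lemma \ref{Chain} to $u=f-\lambda G$ and $\beta_k(s)=\beta(ks)/k$. Drop the term in $\beta_k''$ and let $k\to\infty$, noting that $0\le s\beta_k'-\beta_k\le\min(s_+,1/k)$. After averaging over $\lambda$ we get
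\[
\iint(f-2G)_+(t)\le\iint\big(f^\eps_{\rm in}-G(0)\big)_+-\int_0^t\!\!\iint\Gamma(f/G)\,\Sigma,\qquad\Gamma(s)=\int_1^2\lambda\mathbf 1_{\{s>\lambda\}}\,\mathrm d\lambda .
\]
The initial term is at most $\|f^\eps_{\rm in}-n_{\rm in}M\|_1$, which tends to zero. As $\Gamma(f/G)$ is bounded and vanishes outside $\cA$, only the contribution of $\Div_v(GW)$ remains. We integrate by parts, using $|\Gamma'|\le2\cdot\mathbf 1_{(1,2)}$ and
\[
\sigma G\nabla_v(f/G)=\sigma\nabla_vf+vf+\frac{\sigma\eps}\omega f\,\pp\nabla\Lambda(y).
\]
Since $|W|\le C(1+|v|)|\nabla\Lambda(y)|$, and $f\le CM$ where $f<2G$, we obtain
\[
\Big|\iint\Gamma(f/G)\Div_v(GW)\Big|\le C\int_{\{G<f<2G\}}|W|\big(|\sigma\nabla_vf+vf|+\eps f|\nabla\Lambda(y)|\big)\le C(\sqrt\cD+\eps).
\]
Hence $\iint(f-2G)_+=o(1)$, and the claim follows from $G\le CM$.
\end{proof}

\paragraph{Step 3: Identification of the limit.}
For $\zeta\in C^\infty_c(\R^2)$, let $b=-\pp\nabla\zeta/\omega$. We apply \eqref{B3} to the pair $(\zeta/\sigma,b)$. The term in $1/\eps$ vanishes, and by \eqref{Rem} and \eqref{Unif},
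\[
\int n^\eps(t)\zeta-\int n^\eps_{\rm in}\zeta=\int_0^t\!\!\int n^\eps(\sigma\Div b+F^\eps\cdot b)+O(\sqrt\eps).
\]
Write $n^\eps=D+\kappa^{-1}\Div F^\eps$ and use \eqref{Stress}. This shows that $\int n^\eps F^\eps\cdot b$ is bounded, and is a continuous function of $F^\eps\in L^2_{\rm loc}$. By \eqref{LlogL} and the Dunford-Pettis and Ascoli theorems, every sequence $\eps\searrow0$ has a subsequence along which $n^\eps(t)\rightharpoonup\bar n(t)$ weakly in $L^1$, uniformly in $t$. Proposition \ref{Max} gives $0\le\bar n\le C_1$.

By \eqref{Unif}, \eqref{Transl} and the Kolmogorov-Riesz theorem, $F^\eps(t)$ converges weakly in $L^2$ and strongly in $L^2_{\rm loc}$. Its limit is the unique curl free field $\bar F(t)\in L^2$ with $\Div\bar F=\kappa(\bar n-D)$. Passing to the limit, and using \eqref{Stress} again, we find
\[
\partial_t\bar n+\Div(\bar n\bar U)=0,\qquad\bar n(0)=n_{\rm in},\qquad\bar U=U+\pp\bar w/\omega,\qquad\bar w=\bar F-F .
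\]
As $\bar n$ is bounded, $\bar n\bar U\in L^\infty(0,T;L^2)$. The proof of \eqref{B2} therefore applies, and with \eqref{Stress} it gives
\[
\ddt\frac{\|\bar w\|_2^2}{2\kappa}=-\int(\bar n\bar U-nU)\cdot\bar w=-\int(\bar n-n)U\cdot\bar w\le C\|\bar w\|_2^2 .
\]
Since $\bar w(0)=0$, we get $\bar w=0$ and $\bar n=n$. So the whole family converges: $n^\eps(t)\rightharpoonup n(t)$ in $L^1$ uniformly in $t$, and $w(t)\rightharpoonup0$ in $L^2$ for each $t$.

\paragraph{Step 4: Strong convergence.}
By Step 3 and dominated convergence, $I(t)=o(1)$. With $\tilde n=(n^\eps+n)/2$, we have the identity
\[
H(n^\eps|\rho)-H(n|\rho)=H(n^\eps|\tilde n)+H(n|\tilde n)+2\big[H(\tilde n|\rho)-H(n|\rho)\big].
\]
If $t_\eps\to t$, then $\tilde n(t_\eps)\rightharpoonup n(t)$. Since $H(\cdot|\rho)$ is weakly lower semicontinuous and $H(n(t)|\rho)$ is continuous, the bracket is at least $-o(1)$. Then \eqref{CK}, \eqref{Split} and \eqref{Gen} give
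\[
\sigma H(f|n^\eps M)+c\|n^\eps-n\|_1^2+\frac{\|w\|_2^2}{2\kappa}+\frac1{2\eps\tau}\int_0^t\cD\le o(1)+C\int_0^t\|w\|_2^2 .
\]
By Gronwall's lemma the left side is $o(1)$. Finally, $\|f-nM\|_1\le\|f-n^\eps M\|_1+\|n^\eps-n\|_1=o(1)$ by \eqref{CK}. This proves Theorem \ref{Main} (ii). \qed

\section{A counterexample}\label{SecCex}

\begin{proof}[Proof of Theorem \ref{Main} (iii)]
Take $B$ constant, $D=n_{\rm in}=\exp(-e^{|x|^4})$ and $f^\eps_{\rm in}=n_{\rm in}M$. Then H1--H5 hold, the initial energy is finite and independent of $\eps$, $\cH(0)=0$, and $n(t)=n_{\rm in}$ solves \eqref{Lim}. Fix $\eps>0$ and $t_0\in(0,T]$; constants may now depend on them. Define
\[
Qp=\frac p{\eps\tau}+\frac\omega{\eps^2}\pp p,\qquad p(t)=\frac1\eps Q^{-1}\big(I_2-e^{(t-t_0)Q}\big)e_1 .
\]
Then $p'=Qp-e_1/\eps$ and $p(t_0)=0$. Also $p(0)\ne0$, because $\|e^{-t_0Q}\|<1$. The equation for $p$ gives $(\partial_t+\cL)(x_1+p\cdot v)=F^\eps\cdot p/\eps$, which is bounded below on $[0,t_0]$ by some constant $-L\le0$.

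Let $\beta$ be as in the proof of Proposition \ref{Max}, so that $(s-1)_+\le\beta(s)\le s_+$. Since $\beta$ is convex and nondecreasing, $\psi=\beta\big(x_1+p(t)\cdot v-R-L(t_0-t)\big)$ satisfies $(\partial_t+\cL)\psi\ge0$. By \eqref{Test}, for all $R\ge1$,
\[
\int n^\eps(t_0)(x_1-R)_+\ge\iint n_{\rm in}M\,\big(x_1+p(0)\cdot v-R-Lt_0-1\big)_+\ge ce^{-CR^2}.
\]
If $\int n^\eps(t_0)e^{|x|^4}$ were finite, the left side would be $O(e^{-R^4/2})$, a contradiction. On the other hand, $n^\eps\ln n^\eps$ is integrable, since $n^\eps$ is bounded and has a finite first moment. Hence
\[
H(n^\eps(t_0)|n_{\rm in})=\int n^\eps(t_0)\ln n^\eps(t_0)+\int n^\eps(t_0)e^{|x|^4}=+\infty .\qedhere
\]
\end{proof}

\appendix
\section{A chain rule for the linear equation}

Here $\eps$ is fixed. The argument is the usual regularization, cf.\ \cite{DL,BD}. Let $\chi_R=\chi(|x|/R)\chi(|v|/R)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $F^\eps$ is bounded and $|v|\le2R$ on the support of $\chi_R$, the functions $\cL\chi_R$ and $\nabla_v\chi_R$ are bounded uniformly in $R\ge1$. They tend to zero pointwise as $R\to\infty$.

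\begin{lemma}\label{Chain}
Let $u,\nabla_vu\in L^2_{\rm loc}([0,T]\times\R^4)$ and $S\in L^1_{\rm loc}([0,T]\times\R^4)$. Suppose that $\partial_tu=\cL^*u+S$ in the weak sense, with initial datum in $L^1_{\rm loc}$. Then $u\in C([0,T];L^1_{\rm loc})$. Let $\beta\in C^2$ be convex, with $\beta'$ and $\beta''$ bounded. If $\beta(u)\in L^\infty(0,T;L^1)$ and $u\beta'(u),S\beta'(u)\in L^1$, then
\[
\ddt\iint\beta(u)=\iint S\beta'(u)+\frac1{\eps\tau}\iint\Big(2u\beta'(u)-2\beta(u)-\sigma\beta''(u)|\nabla_vu|^2\Big).
\]
\end{lemma}

\begin{proof}
The equation has the form $\partial_tu+\eps^{-1}v\cdot\nabla_xu=\Div_vJ+S$, with $J\in L^2_{\rm loc}$. Mollify at scale $\delta$ in $x$ and $\delta^2$ in $v$. The commutator with $v\cdot\nabla_x$ is $O(\delta^2/\delta)$ in $L^2_{\rm loc}$. So $u_\delta$, which is smooth in $(x,v)$ and absolutely continuous in $t$, solves the same equation with $J_\delta\to J$ in $L^2_{\rm loc}$ and $S_\delta\to S$ in $L^1_{\rm loc}$. Hence
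\[
\ddt\iint\beta(u_\delta)\chi_R=\iint\Big(\beta(u_\delta)\frac v\eps\cdot\nabla_x\chi_R-J_\delta\cdot\nabla_v\big(\beta'(u_\delta)\chi_R\big)+S_\delta\beta'(u_\delta)\chi_R\Big).
\]
The same formula for $u_\delta-u_{\delta'}$, with $\beta(s)=\sqrt{1+s^2}-1$, shows that $(u_\delta)$ is Cauchy in $C([0,T];L^1_{\rm loc})$. As $\nabla_vu_\delta\to\nabla_vu$ in $L^2_{\rm loc}$, we may let $\delta\searrow0$. Insert the value of $J$ and integrate by parts in $v$, noting that the velocity drift in $\cL$ has divergence $-2/(\eps\tau)$. We obtain the stated identity with the weight $\chi_R$ and the extra term $\iint\beta(u)\cL\chi_R$. It remains to let $R\to\infty$, by monotone convergence in the $\beta''$ term and dominated convergence elsewhere.
\end{proof}

In particular $f\in C([0,T];L^1_{\rm loc})$, and by Fatou's lemma the bounds on $f$ and $F^\eps$ in \eqref{ClassF} hold at every time. Testing with $\psi\chi_R$ and letting $R\to\infty$ then gives \eqref{Test}.

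\begin{thebibliography}{99}
\bibitem{BCGM} J. Barr\'e, D. Chiron, T. Goudon, N. Masmoudi, From Vlasov-Poisson and Vlasov-Poisson-Fokker-Planck systems to incompressible Euler equations: the case with finite charge, arXiv:1502.07890.
\bibitem{BIR} I. Ben Porat, M. Iacobelli, A. Rege, Derivation of Yudovich solutions of incompressible Euler from the Vlasov-Poisson system, arXiv:2403.14080.
\bibitem{BV} M. Bostan, A.-T. Vu, Asymptotic behavior of the two-dimensional Vlasov-Poisson-Fokker-Planck equation with a strong external magnetic field, arXiv:2303.15009. Statement numbers refer to the arXiv text.
\bibitem{BD} F. Bouchut, J. Dolbeault, On long time asymptotics of the Vlasov-Fokker-Planck equation and of the Vlasov-Poisson-Fokker-Planck system with Coulombic and Newtonian potentials, Differential Integral Equations 8 (1995), 487--514.
\bibitem{Bre} Y. Brenier, Convergence of the Vlasov-Poisson system to the incompressible Euler equations, Comm. Partial Differential Equations 25 (2000), 737--754.
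\bibitem{CJ} Y.-P. Choi, J. Jung, A unified relative entropy framework for macroscopic limits of Vlasov-Fokker-Planck equations, arXiv:2510.17455.
\bibitem{Del} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, J. Amer. Math. Soc. 4 (1991), 553--586.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Vlasov-Poisson system with strong magnetic field, J. Math. Pures Appl. 78 (1999), 791--817.
\bibitem{HR} M. Herda, L. M. Rodrigues, Anisotropic Boltzmann-Gibbs dynamics of strongly magnetized Vlasov-Fokker-Planck equations, arXiv:1610.05138.
\bibitem{Miot} E. Miot, On the gyrokinetic limit for the two-dimensional Vlasov-Poisson system, arXiv:1603.04502.
\bibitem{Ros} M. Rosenzweig, Mean-field convergence of point vortices to the incompressible Euler equation with vorticity in $L^\infty$, Arch. Ration. Mech. Anal. 243 (2022), 1361--1431.
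\bibitem{SR} L. Saint-Raymond, Control of large velocities in the two-dimensional gyrokinetic approximation, J. Math. Pures Appl. 81 (2002), 379--399.
\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20 (1995), 1077--1104.
\bibitem{Vu} A.-T. Vu, Long time behavior of the Vlasov-Maxwell-Fokker-Planck system with a strong external magnetic field, arXiv:2508.12231.
\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg-Landau models, Lett. Math. Phys. 22 (1991), 63--80.
\bibitem{Yud} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963), 1407--1456.
\end{thebibliography}

\end{document}
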